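\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Pic}{\mathrm{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Realization of Hamiltonian circle actions in dimension $6$}
\author{Claude}
\date{Autonomous unpublished manuscript}
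\maketitle

\begin{abstract}
A Hamiltonian circle action with isolated fixed points on a closed $6$-manifold has a finite datum, made of its weights, moment values, isotropy strata and equivariant line bundles. We determine when an abstract datum of this kind is realized, with no restriction on the Betti numbers or on the size of the weights. We prove that realizability depends on the moment values only through their order: apart from positivity of the volume, all ball packing inequalities for the reduced spaces hold automatically. For data without inversions, which include all those with index-increasing moment map, we give a necessary and sufficient criterion that is decided by finitely many Cremona reductions. For the remaining data we reduce the problem to one about deformation classes of symplectic $4$-orbifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

A basic aim in the theory of torus actions is to attach finitely many invariants to an action and to say which values of these invariants occur. For symplectic toric manifolds this is achieved by Delzant's theorem \cite{Delzant}. In complexity one, where the torus has one dimension less, there are existence theorems of Karshon \cite{Karshon} for circle actions on $4$-manifolds and of Karshon and Tolman \cite{KT} for tall spaces. On the smooth side, Goertsches, Konstantis and Zoller \cite{GKZ} showed that the cohomological conditions satisfied by the graph of a $6$-dimensional GKM manifold suffice to realize an abstract graph by a $T^2$-action.

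In this paper we stay in dimension $6$, ask for a Hamiltonian action, and pass from $T^2$ to the circle. This is the first case of complexity two. The reduced spaces are no longer surfaces but symplectic $4$-orbifolds, so that existence is no longer a matter of topology.

Localization gives many necessary conditions on such actions, see for instance \cite{GS}. Tolman \cite{Tolman} determined the possible cohomology rings in the case $b_2=1$, and McDuff \cite{McDuff6} realized the two exceptional cases on her list by resolving the reduced spaces and gluing two halves along a level. Semi-free actions were studied by Li \cite{Li}, Gonz\'alez \cite{Gonzalez} and, in the monotone case, Cho \cite{Cho}. Wall crossing with orbifold quotients was analysed in \cite{Godinho, Fanoe}. We are not aware of an existence criterion that allows arbitrary weights and arbitrary $b_2$.

Our substitute for the GKM graph is the \emph{Hamiltonian datum} of Definition \ref{defn:datum}. It records the weights and moment values at the fixed points, which fixed points lie on a common isotropy stratum, and the weights of the equivariant line bundles. Its axioms come from Morse theory and localization. We call a datum \emph{positive} if the Duistermaat--Heckman function computed from it is positive.

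There are two reasons to expect further obstructions. First, each reduced space has to carry a symplectic form in a prescribed class, which in general imposes infinitely many inequalities of ball packing type. Second, the curves that are contracted at the critical levels have to exist. For certain weights, which we call \emph{resonant}, these are spheres of self-intersection at most $-2$, and no Gromov--Witten invariant produces them. A resonant point with weights $\pm(-m,a,b)$, where $m,a,b>0$, always satisfies $a+b\leq m$. An \emph{inversion} is a resonant point of Morse index $4$ together with a resonant point of Morse index $2$ that does not lie below it.

A \emph{chain} for a datum is a sequence of deformation classes of symplectic orbifolds which are related by the weighted blow-ups that the datum prescribes (Definition \ref{defn:chain}). No condition on symplectic areas enters this notion. Our main result is the following (cf.\ Theorems \ref{thm:realization} and \ref{thm:tests}).

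\begin{thm}\label{thm:main}
\begin{enumerate}
\item A Hamiltonian datum is realized by a Hamiltonian circle action on a closed symplectic $6$-manifold if and only if it is positive and admits a chain.
\item A Hamiltonian datum without inversions admits a chain if and only if it passes the Cremona tests of Definition \ref{defn:tests}. These are finitely many conditions on unimodular lattices computed from the datum. Each is decided by Cremona reduction, and each holds automatically if the lattice in question has rank at most $10$.
\end{enumerate}
\end{thm}

Thus for data without inversions the realization problem has a finite numerical answer. The answer is simplest when the moment map is \emph{index-increasing} \cite{GT}, that is, when fixed points of larger index have larger moment value. In that case the datum describes the middle reduced space in two ways as a blow-up of a weighted projective plane. The two descriptions give an isometry $g$ between the homology lattices of two rational surfaces.

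\begin{cor}\label{cor:increasing}
An index-increasing Hamiltonian datum is realizable if and only if $g$ maps exceptional classes onto exceptional classes. This condition does not involve the moment values.
\end{cor}

For arbitrary data, with or without inversions, we obtain:

\begin{cor}\label{cor:order}
Suppose that two Hamiltonian data differ only in their moment values and that these have a common admissible order in the sense of Section \ref{sec:data}. If one of the data is realizable, then so is the other.
\end{cor}

Our construction follows the plan of \cite{McDuff6}, and its analytic input is the relative inflation of McDuff and Opshtein \cite{MO}. There are two further ingredients. The first is a descent argument on Seiberg--Witten classes which uses all levels of the action at once and yields every packing inequality. Its elementary step is the one familiar from Laufer's computation sequences \cite{Laufer}. The second is a Torelli theorem for the configurations of spheres that occur in the resolved reduced spaces. Related Torelli theorems have been studied by Li and Mak \cite{LM} for log Calabi--Yau divisors and by Li and Ning \cite{LN} for weighted projective planes.

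We point out what is not proved here. In the presence of inversions we have no numerical criterion for the existence of a chain. We do not know a datum which fails the Cremona tests, so they might follow from the axioms. Finally, we make no claim about uniqueness of the realization.

Section \ref{sec:prelim} introduces Hamiltonian data and collects facts on rational surfaces. In Section \ref{sec:reduced} we describe the orbifolds that occur as reduced spaces. Part (i) of Theorem \ref{thm:main} is proved in Section \ref{sec:realization}, and part (ii) and the corollaries in Section \ref{sec:chains}. A neighbourhood theorem is deferred to the appendix.

Throughout, $T$ is the circle and all actions are effective. A representation with weights $w_i$ has moment map $\pi\sum w_i|z_i|^2$. In dimension $4$ we identify homology and cohomology by Poincar\'e duality, and we omit pullbacks along blow-downs from the notation.

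\section{Hamiltonian data and rational surfaces}\label{sec:prelim}

\subsection{Hamiltonian data}\label{sec:data}

Consider a finite set $F$ with the following structure:
\begin{itemize}
\item for each $p\in F$ an unordered triple $w(p)$ of nonzero integers with greatest common divisor $1$, called the weights;
\item a function $H\colon F\to\RR$;
\item an equivalence relation $\sim_m$ on $F$ for every $m\geq1$;
\item a subgroup $P\subset\ZZ^F$.
\end{itemize}
We write $c_1(p)$ for the sum and $e(p)$ for the product of the weights at $p$. From now on the \emph{index} of $p$ is the number of negative weights, which is half the Morse index. The first two axioms are as follows.
\begin{enumerate}[label=(D\arabic*)]
\item The relation $\sim_1$ has a single class. If $p\sim_m q$, then $w(p)\equiv w(q)$ and $x(p)\equiv x(q)$ modulo $m$ for all $x\in P$. Moreover $p\sim_d q$ for every $d$ which divides all those weights at $p$ that are divisible by $m$.
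\item Each class of $\sim_m$ contains exactly one point at which no weight divisible by $m$ is negative, and on this class $H$ is minimal only there. The same holds with ``positive'' and ``maximal''.
\end{enumerate}

A \emph{stratum of order} $m\geq2$ is a class $N$ of $\sim_m$ such that the weights divisible by $m$ have greatest common divisor $m$ at one point of $N$. By (D1) this then holds at every point of $N$. We call $N$ an \emph{edge} if one weight is divisible by $m$, and a \emph{face} if two are. By (D2) an edge has two points. For a face $N$ let $\tau_N\in\ZZ^F$ be equal to the third weight on $N$ and to zero elsewhere.

\begin{defn}\label{defn:datum}
The above structure is a \emph{Hamiltonian datum} $\cD$ if it satisfies (D1), (D2) and the following axioms.
\begin{enumerate}[label=(D\arabic*),start=3]
\item The group $P$ contains $1$, $c_1$ and all $\tau_N$, and its real span $P_\RR$ contains $H$.
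\item $\sum_{p\in F}x(p)y(p)/e(p)=0$ for all $x,y\in P$.
\item For every $p$ of index $1$ there is $\alpha_p\in P$ which equals the negative weight at $p$ and vanishes at all other points with $H\leq H(p)$. For every $q$ of index $2$ there is $\beta_q\in P$ which equals the positive weight at $q$ and vanishes at all other points with $H\geq H(q)$.
\end{enumerate}
The datum is \emph{positive} if
\[
D(t)=\sum_{H(p)<t}\frac{(t-H(p))^2}{e(p)}
\]
is positive for $\min H<t<\max H$.
\end{defn}

Let $M$ be a closed connected Hamiltonian $T$-manifold of dimension $6$ with finite fixed point set $F$. Put $p\sim_m q$ if $p$ and $q$ lie in the same component of $M^{\ZZ_m}$. Let $P$ be the group of weight functions of equivariant line bundles, that is, the image of the injective map $H^2_T(M;\ZZ)\to\ZZ^F$. This is a positive Hamiltonian datum. Indeed, (D1) and (D2) hold because the components of $M^{\ZZ_m}$ are Hamiltonian $T$-manifolds. The function $\tau_N$ is a Thom class, (D4) is the localization formula, and $D(t)$ is twice the volume of the reduced space. The classes in (D5) come from equivariant Morse theory \cite{Kirwan}, which also shows that $1$ and any choice of the $\alpha_p$ form a basis of $P$. We say that $M$ \emph{realizes} this datum.

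An order $p_0,\ldots,p_n$ of $F$ is \emph{admissible} if $H$ is nondecreasing and if, on each level of $H$, the points of index $2$ precede those of index $1$. We fix one and put $F_j=\{p_0,\ldots,p_{j-1}\}$ for $1\leq j\leq n$. For $\min H<t<\max H$ let $F(t)$ consist of the points with $H<t$ and the points of index $2$ with $H=t$. This is one of the sets $F_j$. A stratum \emph{crosses} $F_j$ if it meets both $F_j$ and its complement. Replacing $(w,H)$ by $(-w,-H)$ gives the \emph{reversed} datum, in which the indices $1$ and $2$ are exchanged.

We write the weights at a point of index $1$ as $(-m,a,b)$ and those at a point of index $2$ as $(m,-a,-b)$, with $m,a,b>0$. For the point $p_i$ we also write $m_i$ for $m$.

\begin{defn}
Such a point is \emph{resonant} if $\gcd(a,b)=1$ and $(a,b)$ is not a sum of two nonzero elements of the monoid
\[
\{(i,j)\in\ZZ_{\geq0}^2\mid (i,j)\equiv k\,(a,b)\bmod m\text{ for some }k\in\ZZ\}.
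\]
An \emph{inversion} is a pair of resonant points $p$ of index $1$ and $q$ of index $2$ with $H(q)\leq H(p)$.
\end{defn}

\subsection{Configurations of spheres}

By a \emph{rational surface} we mean a symplectic $4$-manifold $X$ which is deformation equivalent to $S^2\times S^2$ or to a blow-up of $\CC P^2$. We denote its canonical class by $K$ and the set of classes of symplectic $(-1)$-spheres by $\cE(X)$. The \emph{forward cone} is the component of $\{b\mid b^2>0\}$ that contains the symplectic class.

We use the following standard facts \cite{McDuffRR, LL}. Blow-downs of rational surfaces are rational. Distinct exceptional classes intersect nonnegatively. The classes of the symplectic forms in the deformation class form the open set of all $b$ in the forward cone that are positive on $\cE(X)$. Membership in $\cE(X)$ is decided by Cremona reduction \cite[Proposition 1.2.12]{MS}, and for $b_2(X)\leq10$ every class with $A^2=K\cdot A=-1$ is exceptional.

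\begin{lem}\label{lem:cremona}
An isometry $g\colon H^2(X;\ZZ)\to H^2(X';\ZZ)$ of rational surfaces is induced by a deformation equivalence if and only if it preserves $K$ and maps $\cE(X)$ onto $\cE(X')$. This can be tested on finitely many exceptional classes.
\end{lem}

\begin{proof}
The conditions are necessary, and for $S^2\times S^2$ the converse is clear. Otherwise choose orthogonal exceptional classes whose contraction is $\CC P^2$. If their images are exceptional, then they are represented by disjoint spheres whose contraction is again $\CC P^2$. The deformation class of an iterated blow-up of $\CC P^2$ is unique.
\end{proof}

A \emph{configuration} $(X,S)$ is a rational surface with a finite set $S$ of embedded symplectic spheres that meet only in positive transverse double points. Deformations of configurations are allowed to change the symplectic class. As recalled in the appendix, we may assume that all intersections are orthogonal. We will use the following result of McDuff and Opshtein \cite[Lemma 1.2.11, Theorem 1.2.12, Proposition 1.2.15]{MO}.

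\begin{thm}\label{thm:MO}
Let $(X,S)$ be a configuration.
\begin{enumerate}
\item If $b$ lies in the forward cone and is positive on $\cE(X)$ and on all spheres of $S$, then $(X,S)$ can be deformed so that its symplectic class is $b$.
\item A deformation of $(X,S)$ whose ends are cohomologous can be replaced by a deformation through cohomologous forms with the same ends.
\end{enumerate}
\end{thm}

We call a compatible almost complex structure $J$ \emph{generic for} $S$ if the spheres of $S$ are holomorphic and every other simple $J$-sphere $C$ has $K\cdot C\leq-1$. Such structures exist. They also exist in one-parameter families, because the Fredholm index $-2K\cdot C-2$ is even. By adjunction, such a sphere $C$ is either exceptional or satisfies $C^2\geq0$.

\begin{lem}\label{lem:exceptional}
Let $A\in\cE(X)$ have intersection number $0$ or $1$ with every sphere of $S$. Then $A$ is represented by a sphere which extends $S$ to a configuration. The deformation class of the extension depends only on the deformation class of $(X,S)$.
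\end{lem}

\begin{proof}
Let $J$ be generic for $S$. By Gromov compactness $A$ is a sum of $J$-spheres. As $A^2<0$, one of them, say $C$, has $A\cdot C<0$. It does not belong to $S$, and $C^2<0$ by positivity of intersections. Hence $C$ is exceptional, and so its class is $A$. This sphere is unique and regular, so it varies smoothly along generic paths. It is transverse to $S$ because the intersection numbers are at most $1$. A small perturbation, which is also possible in one-parameter families, moves it off the double points.
\end{proof}

\subsection{Effective classes}

Let $\cG(X)$ be the set of $L\in H^2(X;\ZZ)$ with $L^2\geq K\cdot L$ whose Seiberg--Witten invariant in the Taubes chamber is nonzero. This set depends only on the deformation class, and it is mapped into $\cG$ by pullback to a blow-up. If $L^2\geq K\cdot L$, then by the wall crossing formula \cite{KM} one of $L$ and $K-L$ lies in $\cG(X)$. By Taubes' theorem \cite{Taubes} every $L\in\cG(X)$ is \emph{$J$-effective} for every compatible $J$, that is, a possibly empty sum of $J$-holomorphic curves. See also \cite[Section 2.1]{MO}.

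\begin{lem}\label{lem:effective}
\begin{enumerate}
\item If $J$ is generic for some $S$, then every $J$-effective class with $L^2\geq K\cdot L$ lies in $\cG(X)$. In particular this applies to the simple $J$-spheres outside $S$.
\item If $L\in\cG(X)$ and $\Gamma$ is an embedded symplectic sphere with $L\cdot\Gamma<0$, then $L-\Gamma\in\cG(X)$.
\item If $b$ lies in the forward cone, then only finitely many $L\in\cG(X)$ satisfy $b\cdot L<0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise $K-L$ is effective, and hence so is $K$. Now every point of $X$ lies on a $J$-sphere. Choose a point outside $S$ and outside the countably many exceptional $J$-spheres. A simple sphere $C$ through it has $C^2\geq0$, so it intersects all effective classes nonnegatively. This contradicts $K\cdot C<0$.

(ii) Take $J$ generic for $\{\Gamma\}$. Then $\Gamma$ is a component of an effective representative of $L$, so $L-\Gamma$ is effective. As $\Gamma^2+K\cdot\Gamma=-2$, we have
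\[
(L-\Gamma)^2-K\cdot(L-\Gamma)=L^2-K\cdot L-2L\cdot\Gamma-2\geq0,
\]
and (i) applies.

(iii) These classes satisfy $(2L-K)^2\geq K^2$ and $[\omega]\cdot L\geq0$. If there were infinitely many, then a limit of their directions would be a vector $u\neq0$ with $u^2\geq0$ and $[\omega]\cdot u\geq0\geq b\cdot u$. This is impossible since $b^+=1$.
\end{proof}

\section{Reduced spaces}\label{sec:reduced}

\subsection{Orbifolds of a given type}

Let $B$ be a closed connected effective symplectic $4$-orbifold with cyclic local groups. Its singular locus consists of \emph{orbifold curves}, along which the local group fixes a complex line, and finitely many \emph{special points}, at which it fixes only the origin. Let $\Pic(B)$ be the group of orbifold complex line bundles. We use the same symbol for a bundle and for its rational Chern class.

\begin{defn}
We say that $B$, together with a homomorphism $\kappa\colon P\to\Pic(B)$, has \emph{type} $F_j$ if the following holds.
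\begin{enumerate}[label=(T\arabic*)]
\item The map $\kappa$ is surjective, $\kappa(c_1)$ has the rational class $c_1(B)$, and
\[
\kappa(x)\cdot\kappa(y)=\sum_{p\in F_j}\frac{x(p)y(p)}{e(p)}.
\]
\item The orbifold curves are spheres $C_N$, labelled by the faces $N$ which cross $F_j$. The line bundle defined by $C_N$ has the class $\kappa(\tau_N)$. The special points are labelled by the edges which cross $F_j$. The point of an edge $N'$ lies on $C_N$ if and only if $N'\subset N$ and the order of $N$ divides that of $N'$.
\item Let $N$ be a crossing stratum of order $m$ and $p\in N$. The local group at the special point of $N$, respectively at a non-special point of $C_N$, is $\ZZ_m$. Its tangent weights are $w(p)$ with one multiple of $m$ deleted, and it acts on the fibre of $\kappa(x)$ with weight $x(p)$.
\item The resolution of $B$, defined below, is a rational surface.
\end{enumerate}
An \emph{equivalence} is a diffeomorphism of orbifolds which respects the labels, the local groups and $\kappa$, and under which the two forms are joined by a path of symplectic forms.
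\end{defn}

The weighted projective plane $\PP(w(p_0))$ with $\kappa(x)=\mathcal O(x(p_0))$ has type $F_1$. By (D4), the plane $\PP(-w(p_n))$ with $\kappa(x)=\mathcal O(-x(p_n))$ has type $F_n$. More generally, replacing $\kappa(x)$ by $\kappa(-x)$ turns an orbifold of type $F_j$ into one of type $F\setminus F_j$ for the reversed datum.

\subsection{Resolution}

Near a special point with weights $(a,b)$ modulo $m$, the orbifold is toric with respect to the lattice $\Pi=\ZZ^2+\ZZ\,(a,b)/m$. Its moment image is the positive quadrant. Let $u_0,\ldots,u_{k+1}$ be the indecomposable elements of $\Pi\cap\RR^2_{\geq0}$, ordered by slope. These are the rays of the minimal resolution. Choose integers $k_l$ with $u_l\equiv k_l(a,b)/m$ modulo $\ZZ^2$.

We cut the quadrant down to the polygon $\{\langle\mu,u_l\rangle\geq\varepsilon_l\text{ for }1\leq l\leq k\}$, with small $\varepsilon_l>0$ chosen so that all its edges have positive length. Along an orbifold curve of order $d$ we replace the normal cone $\CC/\ZZ_d$ by $\CC$, using symplectic polar coordinates. The result is a smooth symplectic manifold $(X,\sigma)$, called the \emph{resolution}; compare \cite{McDuff6, Chen}. It contains a set $S$ of spheres. These are the \emph{resolution curves} $S_l$, which have $S_l^2\leq-2$ and form one chain for each special point, and the transforms $\widehat C_N$ of the orbifold curves. The spheres of $S$ and their double points are labelled by the type.

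The group $H^2(B;\RR)$ is the orthogonal complement of the resolution curves. A monomial $z_1^iz_2^j$ vanishes to order $\langle(i,j),u_l\rangle$ along $S_l$. Writing $d_N$ for the order of $N$, this gives
\begin{align}
[\sigma]&=[\omega]-\sum\varepsilon_lS_l,\label{eq:class}\\
\kappa(\tau_N)&=\tfrac1{d_N}\widehat C_N+\sum\langle(1,0),u_l\rangle S_l,\label{eq:curve}\\
-K&=\kappa(c_1)-\sum\big(\langle(1,1),u_l\rangle-1\big)S_l-\sum\big(\tfrac1{d_N}-1\big)\widehat C_N.\label{eq:K}
\end{align}
In \eqref{eq:curve} the sum runs over the special points on $C_N$, in charts with $C_N=\{z_1=0\}$.

Let $P_0\subset P$ consist of those $x$ for which $\kappa(x)$ has trivial weight along all orbifold curves. Then
\begin{equation}\label{eq:lattice}
H^2(X;\ZZ)=\Big\{\kappa(x)-\sum\nu_lS_l\ \Big|\ x\in P_0,\ \nu_l\equiv k_l\,x(p)/m\bmod\ZZ\Big\},
\end{equation}
where $p$ and $m$ are a point and the order of the edge to which $S_l$ belongs. To see this, note that line bundles on the complement of the resolution curves correspond to the bundles $\kappa(x)$ with $x\in P_0$, because line bundles on $B$ extend uniquely over points. Near a special point choose a monomial as a section. Its order along $S_l$ is congruent to $k_lx(p)/m$, which gives \eqref{eq:lattice}.

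\begin{prop}\label{prop:orbifolds}
Let $B$ and $B'$ have the same type, and let $(X,S)$ and $(X',S')$ be their resolutions.
\begin{enumerate}
\item The assignments $\kappa(x)\mapsto\kappa'(x)$ and $S_l\mapsto S_l'$ define an isometry $g\colon H^2(X;\ZZ)\to H^2(X';\ZZ)$. It preserves $K$ and the classes of all spheres of $S$.
\item $B$ and $B'$ are equivalent if and only if there is a deformation equivalence of the configurations which respects the labels and induces $g$.
\item If $b\in H^2(B;\RR)$ lies in the forward cone and is positive on $\cE(X)$ and on all $\widehat C_N$, then $B$ is equivalent to an orbifold with symplectic class $b$.
\item If $B$ and $B'$ are equivalent and their symplectic classes correspond, then there is an equivalence which is a symplectomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
By (T1), the space $H^2(B;\QQ)$ is the quotient of $P\otimes\QQ$ by the radical of a form that depends only on the type. So (i) follows from \eqref{eq:curve}, \eqref{eq:K} and \eqref{eq:lattice}.

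In (ii), Lemma \ref{lem:collar} lets us pass between deformations of orbifolds and deformations of their resolutions. It remains to match the line bundles. Two bundles with the same local weights differ by a bundle on the underlying space of $B$, which is simply connected because $X$ is. So they are isomorphic as soon as their rational classes agree.

In (iii), the class $b-\sum\varepsilon_lS_l$ satisfies the hypotheses of Theorem \ref{thm:MO}(i) for small $\varepsilon_l$, since the symplectic cone of $X$ is open. Now undo the resolution by Lemma \ref{lem:collar}. By \eqref{eq:class} the resulting form has class $b$.

In (iv), resolve both orbifolds with the same small $\varepsilon_l$. Theorem \ref{thm:MO}(ii) and Lemma \ref{lem:collar} give a path of cohomologous orbifold forms, and Moser's argument applies.
\end{proof}

\subsection{Blow-ups and chains}

Let $B$ have type $F_j$, and suppose that $p=p_j$ has weights $(-m,a,b)$. We choose a \emph{centre} in $B$ as follows. If $m=1$, it is any regular point. If $m\geq2$, then the class of $p$ under $\sim_m$ is a stratum of order $m$, and it crosses $F_j$ by (D2). If this stratum is an edge we take its special point, and if it is a face we take a non-special point of its curve.

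By (T3) there is a Darboux chart $\CC^2/\ZZ_m$ with weights $(a,b)$ at the centre. Put $Q(z)=\pi(a|z_1|^2+b|z_2|^2)$. We remove $\{Q<\delta\}$ for small $\delta$ and collapse the boundary along the flow of $Q$. The resulting orbifold $B'$ is the \emph{blow-up of $B$ at $p$}. Near the exceptional curve it is the reduction at level $\delta$ of the representation $\CC^3$ with weights $(-m,a,b)$, and the exceptional curve is $\{z_0=0\}$. Let $E$ be the line bundle defined by this curve. Then $E^2=-m/ab$.

We extend $\kappa(x)$ over the exceptional curve by the reduction of the trivial bundle of weight $x(p)$ on $\CC^3$. This is possible by (T3), and it gives
\begin{equation}\label{eq:kappa}
\kappa'(x)=\kappa(x)-\frac{x(p)}{m}E.
\end{equation}

\begin{lem}\label{lem:blowup}
The blow-up $B'$ has type $F_{j+1}$, and its equivalence class depends only on that of $B$. Its resolution is an iterated blow-up of the resolution of $B$. The class $E$ is a nonnegative combination of linearly independent spheres, namely the transform $\widehat E$ of the exceptional curve and the resolution curves of the special points on it. If $\gcd(a,b)=1$ and $p$ is not resonant, then $\widehat E^2=-1$.
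\end{lem}

\begin{proof}
The choices of centre and chart form a connected space, which gives the uniqueness. Formula \eqref{eq:kappa} changes the form in (T1) by $-x(p)y(p)/mab=x(p)y(p)/e(p)$. For $x=c_1$ it is the usual formula for the first Chern class of a weighted blow-up. Moreover $\kappa'(\alpha_p)=E$, and $E$ generates the kernel of the restriction $\Pic(B')\to\Pic(B)$. Hence $\kappa'$ is surjective.

The orbifold curves through the centre belong to the crossing faces that contain $p$. Their classes transform according to \eqref{eq:kappa}, because $\tau_N(p)$ is the normal weight. The strata that start to cross are those with minimum $p$, and they give the singular points on the exceptional curve in the local model. The only stratum that can cease to cross is the edge of the centre. This proves (T2) and (T3).

Torically, the blow-up adds the ray through $v=(a,b)/m\in\Pi$. The new resolution is the smallest regular subdivision of the quadrant containing this ray. It refines the minimal resolution of the centre, so it arises from it by blowing up points. This gives (T4) and the statement on $E$. If $\gcd(a,b)=1$, then $v$ is primitive, and $p$ is resonant exactly if $v$ is one of the $u_l$. If it is not, the refinement is proper and contains a $(-1)$-sphere. This sphere is $\widehat E$, since the others are resolution curves.
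\end{proof}

The proof also shows that a resonant point has $a+b\leq m$, as the $u_l$ lie on or below the segment from $(1,0)$ to $(0,1)$. If $p_j$ has index $2$, then the same construction for the reversed datum blows up an orbifold of type $F_{j+1}$ to one of type $F_j$.

\begin{defn}\label{defn:chain}
A \emph{chain} for $\cD$ is a sequence of orbifolds $(B_j,\kappa_j)$ of type $F_j$, $1\leq j\leq n$, such that up to equivalence
\begin{enumerate}
\item $B_1=\PP(w(p_0))$ and $B_n=\PP(-w(p_n))$;
\item $B_{j+1}$ is the blow-up of $B_j$ at $p_j$ if $p_j$ has index $1$;
\item $B_j$ is the blow-up of $B_{j+1}$ at $p_j$ if $p_j$ has index $2$.
\end{enumerate}
\end{defn}

Let $E_j$ be the exceptional class at $p_j$. For both indices \eqref{eq:kappa} reads
\begin{equation}\label{eq:step}
\kappa_{j+1}(x)=\kappa_j(x)-\frac{x(p_j)}{m_j}E_j.
\end{equation}
If several points lie on a level $t$, then their centres can be taken to be distinct points of the orbifold of type $F(t)$, because the two ends of an edge lie on different levels. So the corresponding blow-ups commute.

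\section{Realization}\label{sec:realization}

\subsection{The construction}

Let $\cD$ be a positive datum with a chain. We construct a manifold realizing it in three steps.
\begin{enumerate}
\item For $F_j=F(t)$, the reduced space at level $t$ has to be $B_j$ with the class $\kappa_j(t-H)$. We show that this class satisfies the hypotheses of Proposition \ref{prop:orbifolds}(iii). This is the main step.
\item From a symplectic form in this class we build a Hamiltonian $T$-manifold over a small interval around $t$.
\item We glue finitely many of these pieces by Proposition \ref{prop:orbifolds}(iv).
\end{enumerate}

\subsection{Positivity}

Let $X_j$ be the resolution of $B_j$. Of two consecutive surfaces $X_j$, one is an iterated blow-up of the other. Starting with $X_1$, we perform all blow-ups that occur in ascending order and omit the blow-downs. This gives a rational surface $Z$ which, up to deformation, is a blow-up of every $X_j$. We regard all groups $H^2(X_j)$ as subgroups of $H^2(Z)$, compatibly with the maps between consecutive ones.

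Put $h=\kappa_1(1)$. For $y\in P_\RR$ close to $H$ we define a piecewise linear path in $H^2(Z;\RR)$ by
\[
a_y(s)=(s-y(p_0))\,h-\sum_{i=1}^{n-1}\frac{(s-y(p_i))_+}{m_i}\,E_i,\qquad y(p_0)\leq s\leq y(p_n),
\]
where $r_+=\max(r,0)$. It vanishes at both ends. At the upper end this holds because, by \eqref{eq:step}, its value there is $\kappa_n(y(p_n)-y)=0$.

Let $F_j=F(t)$. For $s$ close to $t$ and $y$ close to $H$, formula \eqref{eq:step} gives
\begin{equation}\label{eq:local}
a_y(s)=\kappa_j(s-y)-\sum_{H(p_i)=t}\frac{\big(\pm(s-y(p_i))\big)_+}{m_i}\,E_i,
\end{equation}
with the sign $+$ for index $1$ and $-$ for index $2$. In particular $a_H(t)=\kappa_j(t-H)$, and $a_H(t)^2=D(t)$. As $\cD$ is positive and $h$ lies in the forward cone, $a_H(t)$ lies in the forward cone for $\min H<t<\max H$.

\begin{lem}\label{lem:descent}
If $y$ is sufficiently close to $H$, then $a_y(s)\cdot L\geq0$ for all $s$ and all $L\in\cG(Z)$.
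\end{lem}

\begin{proof}
By (D5) the functions $y$ with pairwise distinct values are dense near $H$, so we may assume that $y$ is one of them. Put $s_i=y(p_i)$. For $0<i<n$ the class $a_y(s_i)$ lies in the forward cone, by continuity.

Assume that the claim fails. As $a_y$ is linear between the $s_i$, there are pairs $(L,i)$ with $a_y(s_i)\cdot L<0$. By Lemma \ref{lem:effective}(iii) there are only finitely many. Let $\mu<0$ be the smallest value that occurs. Among the indices for which it occurs, choose $i$ with $s_i$ maximal, and put
\[
\mathcal M=\{L\in\cG(Z)\mid a_y(s_i)\cdot L=\mu\}.
\]
This set is finite and nonempty.

Let $L\in\mathcal M$. The function $s\mapsto a_y(s)\cdot L$ is at least $\mu$ everywhere and is larger than $\mu$ to the right of $s_i$. Hence its slope increases at $s_i$, which means that $E_i\cdot L<0$. By Lemma \ref{lem:blowup}, one of the spheres $\Gamma$ of which $E_i$ is a combination has $\Gamma\cdot L<0$. After a deformation $\Gamma$ is a symplectic sphere in $Z$. So $L-\Gamma\in\cG(Z)$ by Lemma \ref{lem:effective}(ii).

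Now apply \eqref{eq:local} with $t=H(p_i)$ and $s=s_i$. The sphere $\Gamma$ lies over the centre of $p_i$ in $B_j$. It is therefore orthogonal to the image of $\kappa_j$ and to the exceptional classes of the other points on this level. The coefficient of $E_i$ itself is zero. Thus $a_y(s_i)\cdot\Gamma=0$, and $L-\Gamma\in\mathcal M$.

We can repeat this step indefinitely. Since the spheres $\Gamma$ of $E_i$ are linearly independent, no class is repeated. This contradicts the finiteness of $\mathcal M$.
\end{proof}

\begin{prop}\label{prop:positivity}
Let $\min H<t<\max H$ and $F_j=F(t)$. Then $\kappa_j(t-H)$ is positive on all curves $\widehat C_N$ and on $\cE(X_j)$.
\end{prop}

\begin{proof}
Let $N$ be a face crossing $F_j$, and let $e_N(p)$ be the product of the two weights of $N$ at $p$. By (T1) and \eqref{eq:curve}, the value of $\kappa_j(t-H)$ on $\widehat C_N$ is $d_Nf(t)$, where
\[
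f(s)=\sum_{p\in N}\frac{(s-H(p))_+}{e_N(p)}.
\]
By (D2), $e_N$ is positive at the minimum and the maximum of $N$ and negative at its other points. So $f$ is concave between these two levels and has positive initial slope. By (D4) it vanishes at the level of the maximum. Since $t$ lies strictly between the two levels, $f(t)>0$.

Next let $J$ be generic for the configuration in $X_j$, and let $C$ be a simple $J$-sphere outside it. Then $C\in\cG(Z)$ by Lemma \ref{lem:effective}(i). If $H(p_i)=t$, then each sphere of $E_i$ is mapped in $X_j$ to a point or to a resolution curve. Hence $E_i\cdot C\geq0$. Lemma \ref{lem:descent} and \eqref{eq:local} now show that
\[
\kappa_j(t-y)\cdot C\geq a_y(t)\cdot C\geq0
\]
for all $y$ in a neighbourhood of $H$ in $P_\RR$. If equality held on the left for $y=H$, then $C$ would be orthogonal to $\kappa_j(P)$, and hence a rational combination of resolution curves. Their intersection matrix is negative definite with nonnegative entries off the diagonal, and $C\cdot S_l\geq0$. So all coefficients would be nonpositive, which is impossible because $C$ has positive area. Therefore $\kappa_j(t-H)\cdot C>0$.

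Finally, a class $A\in\cE(X_j)$ is a sum of $J$-spheres. They are not all resolution curves, because $K\cdot A=-1$ and $K\cdot S_l\geq0$. We have shown that $\kappa_j(t-H)$ is positive on all other $J$-spheres, and it vanishes on the resolution curves.
\end{proof}

\subsection{Gluing}

We recall the local model for wall crossing \cite{Godinho, McDuff6}. On $(T\times_{\ZZ_m}\CC^2)\times\RR$, with coordinates $(\theta,z,s)$ and $\theta\in\RR/\ZZ$, consider the form $\omega_{\CC^2}+ds\wedge d\theta$. Its moment map is $s$. The map
\begin{equation}\label{eq:model}
(\theta,z,s)\longmapsto\Big(e^{-2\pi im\theta}\sqrt{\tfrac{Q(z)-s}{\pi m}},\ e^{2\pi ia\theta}z_1,\ e^{2\pi ib\theta}z_2\Big)
\end{equation}
is an isomorphism of Hamiltonian $T$-manifolds from $\{s<Q(z)\}$ onto the subset $\{z_0\neq0\}$ of the representation with weights $(-m,a,b)$. Thus we can create a fixed point by deleting $\{s\geq Q(z)\}$ and gluing in $\{z_0=0\}$. The reduced spaces are unchanged for $s<0$ and are blown up for $s>0$. Conversely, every fixed point of index $1$ can be removed near its level by the inverse operation. Points of index $2$ are treated by reversing the action.

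\begin{thm}\label{thm:realization}
A Hamiltonian datum is realizable if and only if it is positive and admits a chain.
\end{thm}

\begin{proof}
Suppose that $M$ realizes $\cD$. We have seen that $\cD$ is positive. Let $\kappa(x)$ be the reduction of the equivariant line bundle with weights $x$. Near the extrema the reduced spaces are weighted projective planes, and between critical levels they form a deformation. At any other critical level we remove the fixed points by \eqref{eq:model}. This exhibits the reduced spaces on both sides as blow-ups of one orbifold. By Lemma \ref{lem:blowup} and its proof, they have the required types and form a chain.

Conversely, let $\cD$ be positive with a chain. Let $\min H<t<\max H$ and $F_j=F(t)$. By Propositions \ref{prop:positivity} and \ref{prop:orbifolds}(iii), we may assume that the form $\omega$ on $B_j$ has class $\kappa_j(t-H)$. Let $Y\to B_j$ be the circle bundle to which $\kappa_j(1)$ is associated by the character of weight $1$. By (T3) the local groups act faithfully on its fibres, so $Y$ is a manifold. Choose a connection form $\vartheta$ which is flat near the centres of the points on the level $t$. For a small interval $I$ around $t$, the form
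\[
\omega+d\big((s-t)\vartheta\big)
\]
on $Y\times I$ is symplectic with moment map $s$. Its reduced classes are $\kappa_j(s-H)$.

Near each centre this manifold is isomorphic to the model above. We shrink $I$ and create the fixed points of the level $t$ by \eqref{eq:model}, obtaining a Hamiltonian $T$-manifold $W_t$ with proper moment map to $I$. The bundles $\kappa_j(x)$ extend to equivariant line bundles on $W_t$ with weight $x(p)$ at each new fixed point $p$. For $s\neq t$, the reduced space of $W_t$ at $s$ is equivalent to the member of the chain of type $F(s)$. By \eqref{eq:kappa} its class is $\kappa(s-H)$. For $t=\min H$ and $t=\max H$ we let $W_t$ be a small ball in the corresponding representation, which has the same properties.

Finitely many of the intervals cover $[\min H,\max H]$. Choose a regular value in each overlap of consecutive ones. By Proposition \ref{prop:orbifolds}(iv), the two reduced spaces at this value are related by a symplectomorphism which respects the labels and $\kappa$. In particular it lifts to the level sets. By the equivariant coisotropic embedding theorem the lift extends to their neighbourhoods, so the pieces glue to a closed connected Hamiltonian $T$-manifold $M$.

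By construction $M$ has the fixed points, weights and moment values of $\cD$. Its isotropy strata are those of $\cD$, because the gluing respects the labels. The line bundles glue as well, so $P$ is contained in the corresponding group for $M$. That group is generated by $1$ and the $\alpha_p$, and hence it equals $P$.
\end{proof}

\section{Existence of chains}\label{sec:chains}

For data without inversions we build the chain from both ends, in such a way that no resonant curve ever has to be found. The two halves are then matched by a Torelli theorem.

\subsection{Rigid configurations}

A \emph{homological equivalence} of configurations $(X,S)\to(X',S')$ consists of two parts. The first is a bijection of the spheres and of the double points which preserves incidence. The second is an isometry of the homology lattices which matches the classes of the spheres and is induced by a deformation equivalence of $X$ and $X'$. The latter is not required to take $S$ to $S'$.

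\begin{defn}
A configuration $(X,S)$ is \emph{rigid} if, for every subset $S^0\subset S$, every homological equivalence from $(X,S^0)$ to another configuration is induced by a deformation equivalence of configurations.
\end{defn}

\begin{lem}\label{lem:rigid}
A toric surface with its boundary divisor is rigid. Rigidity is preserved by the following operations:
\begin{enumerate}[label=(\alph*)]
\item forgetting spheres;
\item adding an exceptional sphere which meets each sphere of $S$ at most once;
\item blowing up a point and passing to the total transform, including the new sphere;
\item blowing down a $(-1)$-sphere of $S$ which meets at most two other spheres, each of them once.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds by definition. For (b), first ignore the new sphere and then apply the uniqueness statement of Lemma \ref{lem:exceptional}.

For (c), let $A$ be the new sphere, and consider a homological equivalence from a subconfiguration of the blow-up to $(X',S')$. If $A$ is not in the subconfiguration, we add it. Its image is an exceptional class whose intersection numbers with $S'$ are $0$ or $1$, so by Lemma \ref{lem:exceptional} we can add a sphere on the other side too. Now blow down both spheres. By Lemma \ref{lem:exceptional} for the empty configuration, the deformation equivalence of the surfaces descends. We thus obtain a homological equivalence from a subconfiguration of $(X,S)$, which by assumption is induced by a deformation. The two points to be blown up are either corresponding double points, or smooth points of corresponding spheres, or points outside the configuration. In each case they can be joined along the deformation, and we blow up along this path.

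For (d), we are given a homological equivalence from a subconfiguration of the blow-down. We blow up the image point of the contracted sphere and a corresponding point on the other side, and we add the two new spheres. This gives a homological equivalence from a subconfiguration of $(X,S)$. It is induced by a deformation, along which we blow down again.

Three lines in general position in $\CC P^2$ are rigid. Indeed, any configuration of at most three spheres in the class of a line is holomorphic for some $J$. By \cite{Gromov} there is a unique $J$-line through any two points, for every tame $J$. So the configuration follows a path of such structures to the standard one, and for a generic choice no triple point occurs. Every toric surface arises from $\CC P^2$ by toric blow-ups and blow-downs, which are operations of type (c) and (d).
\end{proof}

By (a), the resolution of a weighted projective plane is rigid. By (c), (a) and Lemma \ref{lem:blowup}, blowing up an orbifold preserves rigidity of its resolution. This holds also at resonant points.

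\subsection{Blowing down}

Let $B$ have type $F_j$ and resolution $(X,S)$, and suppose that $q=p_j$ has weights $(m,-a,-b)$. If $x\in P$ is arbitrary and $\beta\in P$ vanishes on the points after $q$ and has $\beta(q)=m$, then (T1) and (D4) give
\begin{equation}\label{eq:pairing}
\kappa(\beta)\cdot\kappa(x)=-\frac{x(q)}{ab}.
\end{equation}

Let $U$ be the reduction of the representation with weights $(m,-a,-b)$ at a negative level, and let $E$ be the class of its exceptional curve $\{z_0=0\}$. The right hand side of \eqref{eq:pairing} is the degree on $E$ of the bundle of weight $x(q)$. The special points of $U$ correspond to the edges with maximum $q$, and its orbifold curves correspond to the faces through $q$. All these strata cross $F_j$. We may therefore identify the resolution curves of $U$ with spheres of $S$.

If $\gcd(a,b)=1$, we write $\widehat E=E-\sum\nu_lS_l$ in the resolution of $U$ and define
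\[
\xi_q=\kappa(\beta_q)-\sum\nu_lS_l\in H^2(X;\QQ).
\]

\begin{lem}\label{lem:xi}
If $\gcd(a,b)=1$, then $\xi_q$ is integral. Its square and its products with $K$ and with the spheres of $S$ are those of $\widehat E$ in the local model. In particular it is orthogonal to the spheres which do not occur in the model.
\end{lem}

\begin{proof}
A crossing stratum that does not contain $q$ contains a later point, so $\kappa(\beta_q)$ has trivial weight on it. On the strata through $q$ its weight is $m$, which is the weight of $z_0$. The faces through $q$ have order dividing $m$, since $\gcd(a,b)=1$. Hence $\beta_q\in P_0$. As $\nu_l$ is the order of $z_0$ along $S_l$, the class $\xi_q$ satisfies the congruences in \eqref{eq:lattice}.

By \eqref{eq:curve} and \eqref{eq:K}, the intersection numbers are determined by two things: the toric data at the edges of $q$, and the numbers \eqref{eq:pairing} for $x=\beta_q$, $c_1$ and $\tau_N$. Both agree with those of the model.
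\end{proof}

\begin{prop}\label{prop:blowdown}
Suppose that $q$ is not resonant. Then $B$ is equivalent to the blow-up at $q$ of an orbifold $B'$ of type $F_{j+1}$ if and only if $\gcd(a,b)>1$ or $\xi_q\in\cE(X)$. In this case $B'$ is unique up to equivalence, and its resolution is rigid if that of $B$ is.
\end{prop}

\begin{proof}
We first find a copy of the chain of spheres formed by $\widehat E$ and the resolution curves of $U$.

If $\gcd(a,b)>1$, then there is a face $N$ with maximum $q$, and \eqref{eq:pairing} applies to $\beta=\tau_N$. Each special point on $C_N$ belongs to an edge in $N$ with an end outside $F_j$, and this end can only be $q$. So $\widehat C_N$ and the adjacent resolution curves have the same self-intersections and incidences as in the model.

If $\gcd(a,b)=1$ and $\xi_q\in\cE(X)$, then Lemmas \ref{lem:xi} and \ref{lem:exceptional} give a sphere in the class $\xi_q$ which completes the chain.

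In both cases we blow down $(-1)$-spheres in this chain as in the model, until it is the minimal resolution of $\CC^2/\ZZ_m$. By Lemma \ref{lem:collar}, the result is the resolution of an orbifold $B'$, and $B$ is a deformation of its blow-up. We define $\kappa'(x)$ by restricting $\kappa(x)$ to the complement of the exceptional curve and extending over the centre. A line bundle near the exceptional curve is determined by its degree, so by \eqref{eq:pairing} the bundle $\kappa(x)$ is the model bundle of weight $x(q)$ there. Hence \eqref{eq:step} holds, and $\kappa'(x)$ has weight $x(q)$ at the centre. The computation in the proof of Lemma \ref{lem:blowup}, read backwards, shows that $B'$ has type $F_{j+1}$. We have only used the operations (b) and (d) of Lemma \ref{lem:rigid}, so rigidity is preserved.

Conversely, let $B$ be a blow-up at $q$. Then $E=\kappa(\beta_q)$ by \eqref{eq:pairing}. If $\gcd(a,b)=1$, then $\widehat E$ is an exceptional sphere of class $\xi_q$ by Lemma \ref{lem:blowup}. The uniqueness of $B'$ follows from Lemma \ref{lem:exceptional} and Proposition \ref{prop:orbifolds}(ii).
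\end{proof}

\subsection{The Cremona tests}

Let $\cD$ have no inversions. Then there is an index $r$ such that $F_r$ contains all resonant points of index $1$ and no resonant point of index $2$. Starting from $B_1=\PP(w(p_0))$, we pass the points $p_1,\ldots,p_{r-1}$ in turn. We blow up at the points of index $1$, and we blow down by Proposition \ref{prop:blowdown} at the points of index $2$, none of which is resonant. Starting from $B_n$, we do the same for the reversed datum and the points $p_{n-1},\ldots,p_r$.

\begin{defn}\label{defn:tests}
The datum \emph{passes the Cremona tests} if the following holds.
\begin{enumerate}[label=(C\arabic*)]
\item At each blow-down with $\gcd(a,b)=1$ in these two constructions, the class $\xi_q$ is exceptional. The constructions then end with orbifolds $B^-$ and $B^+$ of type $F_r$.
\item The isometry $g$ of Proposition \ref{prop:orbifolds}(i) between their resolutions maps $\cE(X^-)$ onto $\cE(X^+)$.
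\end{enumerate}
\end{defn}

These are conditions on lattices alone. Each construction starts with the lattice of an explicit toric surface. Each step either adds an exceptional class or passes to the orthogonal complement of one, and Cremona reduction keeps track of a standard basis. The classes $\xi_q$ and the map $g$ are given by the formulas above. In (C1) we have $\xi_q^2=K\cdot\xi_q=-1$ by Lemmas \ref{lem:xi} and \ref{lem:blowup}, and in (C2) the map $g$ preserves $K$. So a test holds automatically if its lattice has rank at most $10$.

\begin{thm}\label{thm:tests}
A Hamiltonian datum without inversions admits a chain if and only if it passes the Cremona tests. The chain is then unique up to equivalence.
\end{thm}

\begin{proof}
Suppose that there is a chain. By the uniqueness statements in Lemma \ref{lem:blowup} and Proposition \ref{prop:blowdown}, the two constructions reproduce it, and (C1) holds. In particular $B^-$ and $B^+$ are equivalent, which gives (C2).

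Conversely, suppose that the tests are passed. The resolution of $B^-$ is rigid, by Lemma \ref{lem:rigid} and Proposition \ref{prop:blowdown}. By (C2) and Lemma \ref{lem:cremona}, the isometry $g$ and the labels form a homological equivalence from this resolution to that of $B^+$. It is therefore induced by a deformation of configurations. By Proposition \ref{prop:orbifolds}(ii), the orbifolds $B^-$ and $B^+$ are equivalent, and the two halves form a chain.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:increasing}]
There are no inversions, and we can let $F_r$ consist of the points of index at most $1$. Then both constructions consist of blow-ups, and (C2) is the only test. It remains to show that the datum is positive.

The step function $D''(t)=2\sum_{H(p)<t}1/e(p)$ starts with a positive value. It decreases at the points of index $1$ and then increases at the points of index $2$. By (D4) its last value is $-2/e(p_n)>0$, and $D$ and $D'$ vanish at both ends of $[\min H,\max H]$. So $D'$ first increases, then decreases, and then increases to zero. It therefore changes sign exactly once, and $D>0$ in the interior.
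\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:order}]
Chains depend only on the order, so both data admit one. Join the two moment functions by a segment. All functions $y$ on it satisfy the axioms, with the same admissible order. The set of those $y$ for which the datum is positive is nonempty and open, and we show that it is closed.

For such a $y$, the path $a_y$ runs in the forward cone and is piecewise linear. As the intersection form has signature $(1,N)$, the function $\sqrt D$ is concave on each piece. Since $D$ is continuously differentiable, $\sqrt D$ is concave on the whole interval. A limit of such functions is concave and nonnegative, and it is positive just above the minimum. Hence it is positive in the whole interior. Now Theorem \ref{thm:realization} applies.
\end{proof}

\begin{ex}
Let $l\in\{4,5\}$. Consider four points with the weights
\[
(1,2,3),\qquad(-1,1,l),\qquad(1,-1,-l),\qquad(-1,-2,-3)
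\]
and with $H=-c_1$. Join the outer points by edges of orders $2$ and $3$, and the inner points by an edge of order $l$. Let $P$ be generated by $1$ and by $(0,-1,-5,-6)$ if $l=4$, respectively $(0,-1,-11,-12)$ if $l=5$. One checks (D1)--(D5) directly. The datum is index-increasing and its middle lattice has rank $4+l\leq10$. So it is realizable. This recovers the existence of the two actions in \cite{McDuff6}.
\end{ex}

\appendix

\section{Undoing the resolution}

This appendix contains a parametrized neighbourhood theorem for the configurations of Section \ref{sec:reduced}. Similar arguments appear in \cite{McDuff6, Chen}.

Call a configuration \emph{labelled} if some of its spheres are marked with orders, and if the remaining ones form chains which, together with the adjacent marked spheres, are identified with the minimal resolutions of given cyclic quotients. A double point of two marked spheres counts as an empty chain.

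A \emph{collar} of a labelled configuration consists of a Hamiltonian $T^2$-action near each chain, for which the chain and the adjacent marked spheres are toric divisors, and an effective Hamiltonian circle action near each marked sphere which fixes it. Near a chain, the circle has to be a subgroup of the torus.

Every resolution comes with a collar. Conversely, a collar allows us to undo the resolution. The moment image near a chain is a neighbourhood of the bounded edges of a truncated quadrant, and we glue in the toric orbifold over the missing corner. Along a marked sphere of order $d$ we use the circle action to replace the normal fibre $\CC$ by $\CC/\ZZ_d$. Both constructions work with parameters.

\begin{lem}\label{lem:collar}
After changing the forms within their cohomology classes, every deformation of labelled configurations admits a smooth family of collars. Collars given at the ends, together with the forms there, can be kept. Consequently every labelled configuration is, up to such a change, the resolution of an orbifold, and two orbifolds are deformation equivalent if and only if their labelled resolutions are.
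\end{lem}

\begin{proof}
By \cite[Theorem 2.13]{MTZ}, after a cohomologous change relative to the ends, a family of configurations admits a family of regularizations. A regularization consists of product Darboux charts at the double points and, for each sphere, a tubular neighbourhood in which the form is the standard one of a Hermitian connection on the normal bundle. These are compatible in the charts. In particular the intersections are orthogonal, and rotation of the normal fibres gives the required circle actions.

Let $S_l$ be a sphere in a chain. If it has fewer than two double points, we add auxiliary points with charts, which is a connected choice. Choose a Hamiltonian rotation of $S_l$ that is standard in the two charts. Lift it to a $T^2$-action on the normal bundle which is linear in the charts, and choose an invariant connection which is trivial there. Moser's argument, applied relative to the charts and equivariantly for the fibre rotation, identifies the resulting toric model with a neighbourhood of $S_l$. The actions so obtained agree near the double points, and they form a collar.

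Two choices of $T^2$-action differ by an automorphism of the normal bundle which is the identity in the charts. The group of components of these automorphisms is generated by a Dehn twist and by a gauge transformation which winds once between the two points. Both have $T^2$-equivariant representatives. Hence the space of actions is connected. The space of connections is convex, so the collars can be chosen in a family with prescribed ends.

The same normal forms along the singular locus show that the choices made in resolving an orbifold can be made in families. This gives the last statement.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Chen} W.~Chen, \emph{Resolving symplectic orbifolds with applications to finite group actions}, J. G\"okova Geom. Topol. 12 (2018).
\bibitem{Cho} Y.~Cho, \emph{Classification of six-dimensional monotone symplectic manifolds admitting semifree circle actions I}, Internat. J. Math. 30 (2019).
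\bibitem{Delzant} T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France 116 (1988).
\bibitem{Fanoe} A.~Fanoe, \emph{Hamiltonian $S^1$ actions with isolated fixed points on 6-dimensional symplectic manifolds}, arXiv:1211.3184.
\bibitem{MTZ} M.~Farajzadeh Tehrani, M.~McLean, A.~Zinger, \emph{Normal crossings singularities for symplectic topology}, Adv. Math. 339 (2018).
\bibitem{Godinho} L.~Godinho, \emph{Blowing up symplectic orbifolds}, Ann. Global Anal. Geom. 20 (2001).
\bibitem{GS} L.~Godinho, S.~Sabatini, \emph{New tools for classifying Hamiltonian circle actions with isolated fixed points}, Found. Comput. Math. 14 (2014).
\bibitem{GKZ} O.~Goertsches, P.~Konstantis, L.~Zoller, \emph{The GKM correspondence in dimension 6}, arXiv:2210.01856.
\bibitem{GT} R.~Goldin, S.~Tolman, \emph{Towards generalizing Schubert calculus in the symplectic category}, J. Symplectic Geom. 7 (2009).
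\bibitem{Gonzalez} E.~Gonz\'alez, \emph{Classifying semi-free Hamiltonian $S^1$-manifolds}, Int. Math. Res. Not. (2011).
\bibitem{Gromov} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
\bibitem{Karshon} Y.~Karshon, \emph{Periodic Hamiltonian flows on four dimensional manifolds}, Mem. Amer. Math. Soc. 141 (1999).
\bibitem{KT} Y.~Karshon, S.~Tolman, \emph{Classification of Hamiltonian torus actions with two-dimensional quotients}, Geom. Topol. 18 (2014).
\bibitem{Kirwan} F.~Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton University Press, 1984.
\bibitem{KM} P.~Kronheimer, T.~Mrowka, \emph{The genus of embedded surfaces in the projective plane}, Math. Res. Lett. 1 (1994).
\bibitem{Laufer} H.~Laufer, \emph{On rational singularities}, Amer. J. Math. 94 (1972).
\bibitem{Li} H.~Li, \emph{On the construction of certain 6-dimensional symplectic manifolds with Hamiltonian circle actions}, Trans. Amer. Math. Soc. 357 (2005).
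\bibitem{LL} T.-J.~Li, A.-K.~Liu, \emph{Uniqueness of symplectic canonical class, surface cone and symplectic cone of 4-manifolds with $b^+=1$}, J. Differential Geom. 58 (2001).
\bibitem{LM} T.-J.~Li, C.~Y.~Mak, \emph{Symplectic log Calabi--Yau surface---deformation classes}, Adv. Theor. Math. Phys. 20 (2016).
\bibitem{LN} T.-J.~Li, S.~Ning, \emph{Symplectic log Kodaira dimension $-\infty$, Hirzebruch--Jung strings and weighted projective planes}, arXiv:2605.09788.
\bibitem{McDuffRR} D.~McDuff, \emph{The structure of rational and ruled symplectic 4-manifolds}, J. Amer. Math. Soc. 3 (1990).
\bibitem{McDuff6} D.~McDuff, \emph{Some 6-dimensional Hamiltonian $S^1$-manifolds}, J. Topol. 2 (2009).
\bibitem{MO} D.~McDuff, E.~Opshtein, \emph{Nongeneric $J$-holomorphic curves and singular inflation}, Algebr. Geom. Topol. 15 (2015); arXiv:1309.6425.
\bibitem{MS} D.~McDuff, F.~Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012).
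\bibitem{Taubes} C.~H.~Taubes, \emph{SW $\Rightarrow$ Gr: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. 9 (1996).
\bibitem{Tolman} S.~Tolman, \emph{On a symplectic generalization of Petrie's conjecture}, Trans. Amer. Math. Soc. 362 (2010).
\end{thebibliography}

\end{document}
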